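# Time constant and shape theorems for the frog model with death

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the frog model on $\mathbb Z^d$, $d\ge2$, in which an awake particle survives each step with probability $p<1$. The initial numbers of particles are i.i.d. with finite mean. For every $p$ above the critical value for survival, we show that the activation times are asymptotic to a norm, and that the visited set has a deterministic limit shape, which it fills with a deterministic density. Travel times may be infinite, and we follow Mourrat's method of replacing them by an approximation built on a renormalized lattice. The underlying percolation model is oriented, has infinite range, and need not be positively associated. We renormalize it by a Grimmett–Marstrand argument in which reverse hypercontractivity replaces the FKG inequality.

## 1. Introduction

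Let $(\eta(x))_{x\in\mathbb Z^d}$, $d\ge 2$, be i.i.d. random variables with values in $\{0,1,2,\dots\}$, such that $0<\mathbb E[\eta(0)]<+\infty$. We place $\eta(x)$ sleeping particles, called *frogs*, at the site $x$. The $k$-th of them carries a simple random walk $(S^{x,k}_n)_{n\ge0}$ started from $x$, and a *lifetime* $\Xi^{x,k}$ with $\mathbb P[\Xi^{x,k}\ge n]=p^n$. All these variables are independent. We write $\mathbb P_p$, or simply $\mathbb P$, for their law.

At time $0$, the frogs at the origin wake up. An awake frog follows its walk for $\Xi^{x,k}$ steps, wakes the frogs at every site it visits, and then dies. For $x\ne y$, let
$$t(x,y)=\inf\{n:\ S^{x,k}_n=y\text{ and } n\le \Xi^{x,k}\text{ for some }k\le\eta(x)\}.$$
The *travel time* from $x$ to $y$ is
$$T(x,y)=\inf\Big\{\sum_{i=1}^k t(x_{i-1},x_i):\ k\ge0,\ x_0=x,\ x_k=y\Big\}\in[0,+\infty].$$
The set of sites visited by time $t$ and the set of sites ever visited are
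$$A_t=\{y:T(0,y)\le t\},\qquad \mathbf C=\{y:T(0,y)<+\infty\}.$$
The process *survives* if $\mathbf C$ is infinite. Alves, Machado and Popov [2] proved that the critical value $p_c=\inf\{p:\mathbb P_p[|\mathbf C|=\infty]>0\}$ lies in $(0,1)$. Our standing assumption is

**(H)** $\quad p_c<p<1$.

For immortal frogs, that is for $p=1$, the set $t^{-1}A_t$ converges to a deterministic convex body [1, 3, 20]. To our knowledge, the corresponding question has remained open for every $p<1$. We answer it in the whole range (H).

**Theorem 1.1 (Time constant).** *There is a norm $\mu$ on $\mathbb R^d$ such that, almost surely on the event of survival,*
$$\lim_{\substack{\|y\|\to\infty\\ y\in\mathbf C}}\frac{T(0,y)}{\mu(y)}=1.$$

Let $K=\{x\in\mathbb R^d:\mu(x)\le1\}$, and let $\rho$ be the probability that $T(x,0)$ is finite for infinitely many $x$.

**Theorem 1.2 (Shape theorems).** *One has $0<\rho<1$. Almost surely on the event of survival, the following hold.*

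1. *For every $\varepsilon>0$ and all $t$ large enough,* $\ \mathbf C\cap(1-\varepsilon)tK\subseteq A_t\subseteq(1+\varepsilon)tK$.
2. *For every continuous $f:\mathbb R^d\to\mathbb R$,* $\ t^{-d}\sum_{y\in A_t}f(y/t)\to\rho\int_Kf$ *as $t\to\infty$.*
3. *The set $t^{-1}A_t$ converges to $K$ in the Hausdorff distance.*

The proof also shows that a process which has travelled far is unlikely to die out.

**Theorem 1.3 (Finite clusters).** *There exist $C,c>0$ such that, for every $r\ge1$,*
$$\mathbb P\big[\mathbf C\text{ is finite and not contained in }[-r,r]^d\big]\le Ce^{-c\sqrt r}.$$

When $p<1$, the variable $T(0,y)$ is infinite with a probability bounded away from $0$, so the subadditive ergodic theorem does not apply to it. Mourrat [18] met the same obstacle for the random walk in a potential with values in $[0,+\infty]$. Developing an idea of Cox and Durrett [9], he passed to a renormalized lattice on which good sites have density close to $1$, and measured travel costs between pieces of the good cluster close to the endpoints. This approximate cost has all moments, and it remains to compare it with the true one. We follow that plan. Three features of the frog model call for new arguments.

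1. In [18], the renormalization rests on the known theory of supercritical Bernoulli percolation. Here we must derive it from the sole fact that $p>p_c$.
2. The usual derivation [12] relies on the FKG inequality, which can fail. For instance, with one frog per site, the events that a given frog visits $ne_1$ and that it visits $-ne_1$ are negatively correlated for large $n$.
3. In [18], a long path of finite cost meets the good cluster for geometric reasons. Here connections are oriented, and a frog can jump over any obstacle. Entering the good cluster and leaving it become two different probabilistic statements.

*Remark 1.4.* We do not decide whether the process survives at $p=p_c$, and we do not treat initial configurations with infinite mean.

**Related works.** For immortal frogs, much finer results than the shape theorem are now available; see [7] and the references therein. For mortal frogs with a Poisson initial configuration, the existence and subcritical sharpness of the phase transition on transitive graphs are studied in [5]. The results closest to ours are the shape theorems for epidemics with immunization. They are due to Cox and Durrett [10] and Zhang [21] in the plane, and to Andjel, Chabot and Saada [4] for $d\ge3$. These models have bounded range and satisfy the FKG inequality.

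Besides [9, 18], we borrow from the following sources. The comparison of hitting probabilities is due to Kuulasmaa [15]. The exploration with sprinkling and steering is that of Grimmett and Marstrand [12], in a form close to [11]. Moving an endpoint to the nearest point of an infinite cluster is done as in [8]. Sprinkling has been used as a substitute for positive association for Gaussian fields [19]. Our substitute relies on an inequality of Mossel, Oleszkiewicz and Sen [17].

**Organization of the paper.** Section 2 gathers comparison tools. In Section 3, we show that two boxes of a fixed large size are likely to be connected, however far apart they are. The renormalized lattice is built in Section 4, and the approximate travel time is studied in Section 5. Section 6 deals with point (3) above. The theorems are proved in Section 7.

**Notations.** We write $\|\cdot\|$ for the supremum norm, and $B(x,r)=\{y\in\mathbb Z^d:\|y-x\|\le r\}$. The *range* of $x$ is
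$$\mathcal R(x)=\{y\ne x:t(x,y)<+\infty\}.$$
The ranges are independent, and each set $\mathcal R(x)\cup\{x\}$ is finite and connected. A *chain* is a sequence $x_0,\dots,x_k$, $k\ge0$, with $x_{i+1}\in\mathcal R(x_i)$. We write $S\to S'$ if some chain starts in $S$ and ends in $S'$. We write $S\xrightarrow{D}S'$ if moreover $x_0,\dots,x_{k-1}\in D$. This last event depends only on the frogs initially in $D$. The constants $C,c>0$ may depend on $d$, $p$ and the law of $\eta(0)$, and may change from line to line.

## 2. Some comparison tools

We call *system* any family of independent finite random sets $\mathcal R(x)\subseteq\mathbb Z^d\setminus\{x\}$. Chains and arrows make sense for every system. The first proposition is from [15], and we recall its short proof.

**Proposition 2.1.** *Let $\mathcal R$ and $\mathcal R'$ be systems such that*
$$\mathbb P[\mathcal R(x)\cap U\neq\varnothing]\le\mathbb P[\mathcal R'(x)\cap U\ne\varnothing]$$
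*for every $x$ and every $U\subseteq\mathbb Z^d\setminus\{x\}$. For any finite $D$, the event $S\xrightarrow{D}S'$ is at least as likely for $\mathcal R'$ as for $\mathcal R$.*

*Proof.* We replace $\mathcal R(x)$ by $\mathcal R'(x)$ for one $x\in D$ at a time. Fix the sets at all other sites, and consider the configuration in which the set at $x$ is empty. If $S\xrightarrow{D}S'$ holds there, or if $S\xrightarrow{D}x$ fails there, then the set at $x$ is irrelevant. Otherwise, let $U$ be the set of $w\neq x$ such that $w\xrightarrow{D}S'$ in that configuration. Chains may be taken without repeated sites, so the event holds exactly when the set at $x$ meets $U$. The replacement therefore cannot decrease its probability. $\square$

For $h\in[0,1]$, let $g(h)=1-\mathbb E[(1-h)^{\eta(0)}]$.

**Proposition 2.2.** *For $0<p'<p<1$, there exists $\varepsilon\in(0,1]$ such that, for every $x$ and $U\subseteq\mathbb Z^d\setminus\{x\}$,*
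$$\mathbb P_p[\mathcal R(x)\cap U\ne\varnothing]\ge(1+\varepsilon)\,\mathbb P_{p'}[\mathcal R(x)\cap U\ne\varnothing].\tag{2.1}$$

*Proof.* Let $\tau\ge1$ be the hitting time of $U$ by a simple random walk from $x$, and let $h_p=\mathbb E[p^\tau]$. The left side of (2.1) is $g(h_p)$. With $\kappa=p/p'$, we have $h_p\ge\kappa h_{p'}$ and $h_{p'}\le p'$.

The function $g$ is continuous and strictly increasing, and $g(h)/h\to\mathbb E[\eta(0)]\in(0,\infty)$ as $h\to0$. Hence $g(\kappa h)/g(h)$ extends to a continuous function on $[0,p']$ which is everywhere larger than $1$. Its minimum is then larger than $1$. $\square$

We will use the following consequence of reverse hypercontractivity, proved in [17]. Let $X$ be a finite family of i.i.d. random variables with values in a finite set. Let $Y$ be obtained from $X$ by independently keeping each coordinate with probability $\alpha\in(0,1)$, and resampling it otherwise. If $\mathbb P[X\in E]\ge a$ and $\mathbb P[X\in E']\ge a$, then
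$$\mathbb P[X\in E,\ Y\in E']\ge a^{\chi},\qquad\text{where }\chi=\frac{2}{1-\sqrt\alpha}.\tag{2.2}$$
The exponent depends neither on the number of coordinates nor on their law.

A *facet* of $B(0,n)$ is a set of the form
$$F=\{y\in\mathbb Z^d:\ \sigma_ay_a=n,\text{ and }0\le\sigma_by_b\le n\text{ for all }b\},$$
where $\sigma\in\{\pm1\}^d$ and $a\in\{1,\dots,d\}$. We call $a$ its *main coordinate*. The $d2^d$ facets cover the sphere $\{\|y\|=n\}$. The next proposition replaces the square-root trick.

**Proposition 2.3.** *For every $p\in(p_c,1)$ and $\delta>0$, there exists $m\ge1$ such that, for every $n>m$ and every facet $F$ of $B(0,n)$,*
$$\mathbb P_p\Big[B(0,m)\xrightarrow{B(0,n)}F\Big]\ge1-\delta.$$

*Proof.* Let $k=d2^d$, and let $E_1,\dots,E_k$ be the complements of the events in the statement. They are decreasing in the ranges. By symmetry they have a common probability $a$.

Let $\mathbb P^s$ be the law of the system obtained from $\mathbb P_p$ by keeping each range with probability $s$ and emptying it otherwise. Choose $p'\in(p_c,p)$, and set $s_0=1/(1+\varepsilon)$ with $\varepsilon$ as in (2.1).

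Let $\delta_m$ be the $\mathbb P_{p'}$-probability that only finitely many sites can be reached from $B(0,m)$. By ergodicity, $\delta_m\to0$. If infinitely many sites can be reached, then $B(0,m)\xrightarrow{B(0,n)}\{\|y\|=n\}$, because the sets $\mathcal R(x)\cup\{x\}$ are connected. Propositions 2.1 and 2.2 thus give
$$\mathbb P^{s_0}[E_1\cap\dots\cap E_k]\le\delta_m.\tag{2.3}$$

Our events depend only on the variables $(\mathcal R(x)-x)\cap B(0,2n)$, $x\in B(0,n)$, which are i.i.d. with values in a finite set. Let $X$ have law $\mathbb P^s$, and let $Y$ be as in (2.2). Let $Z$ agree with $X$ on the coordinates that were kept, and be empty elsewhere. Then $Z$ has law $\mathbb P^{\alpha s}$, and it is smaller than both $X$ and $Y$. For decreasing events $E,E'$ depending on these variables, (2.2) therefore yields
$$\mathbb P^{\alpha s}[E\cap E']\ge\min(\mathbb P^s[E],\mathbb P^s[E'])^\chi.$$

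Take $\alpha$ with $\alpha^{k-1}=s_0$. Since $\mathbb P^s[E_j]\ge a$ for all $s\le 1$, induction gives
$$\mathbb P^{\alpha^{j}}[E_1\cap\dots\cap E_{j+1}]\ge a^{\chi^j}.$$
By (2.3), $a^{\chi^{k-1}}\le\delta_m$. As $\chi$ depends on neither $m$ nor $n$, the result follows. $\square$

Finally, we recall three standard facts about Bernoulli bond percolation on $\mathbb Z^d$, $d\ge2$. We write $\mathfrak C$ for the infinite cluster.

**(P1)** For every $\delta>0$, if the parameter is close enough to $1$, then any two given sites of any cube are connected inside that cube with probability at least $1-\delta$.

**(P2)** If the parameter is close enough to $1$, then the probability that some nearest-neighbour path from $0$ of diameter at least $r$ avoids $\mathfrak C$ is at most $Ce^{-cr}$.

**(P3)** For a supercritical parameter, the probability that $i$ and $j$ are connected, but not by an open path of length at most $C\|i-j\|$, is at most $Ce^{-c\|i-j\|}$.

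Fact (P1) is Peierls' argument in a square, applied in at most $d$ planar sections of the cube. Fact (P2) is also a contour estimate; see [13, Section 2] and [18, Section 5]. Fact (P3) is [6, Theorem 1.1].

## 3. Connecting two distant boxes

The goal of this section is the following estimate. It is essential that the radius $R$ does not depend on the distance between the boxes.

**Proposition 3.1.** *For every $\delta>0$, there exists an integer $R$ such that, for all $x,y\in\mathbb Z^d$,*
$$\mathbb P_p\Big[B(x,R)\xrightarrow{B(x,\|y-x\|+R)}B(y,R)\Big]\ge1-\delta.$$

*Proof.* We may assume that $x=0$.

*Step 1. An auxiliary system.* Choose $p'\in(p_c,p)$, let $\varepsilon$ be as in (2.1), and set
$$J=10d^2\,5^d,\qquad\varepsilon_1=\frac{\varepsilon}{2J},\qquad\gamma=\varepsilon_1(1-g(p'))\in(0,1).$$
Choose $\delta_1>0$ so small that (P1) holds with error $\delta$ at the parameter
$$1-5d(\delta_1+\delta_1^\gamma).\tag{3.1}$$
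Let $m$ be given by Proposition 2.3 for $p'$ and $\delta_1$. Set
$$q=\varepsilon_1\min_{w\in B(0,m)\setminus\{0\}}\mathbb P_{p'}[w\in\mathcal R(0)]>0.$$
Take an integer $N\ge m$ with $(1-q)^N\le\delta_1$, and let $n=5dN$.

At each site $w$, we consider the following independent sets:

- $\mathcal R^0(w)$ is a range with parameter $p'$;
- for $1\le k\le J$, $\mathcal R^k(w)$ is a range with parameter $p'$ with probability $\varepsilon_1$, and is empty otherwise;
- for $1\le k\le J$, $\mathcal Q^k(w)$ is $B(w,m)\setminus\{w\}$ with probability $q$, and is empty otherwise.

Let $\tilde{\mathcal R}(w)$ be their union. By a union bound, for $U\not\ni w$,
$$\mathbb P[\tilde{\mathcal R}(w)\cap U\ne\varnothing]\le(1+2J\varepsilon_1)\,\mathbb P_{p'}[\mathcal R(w)\cap U\ne\varnothing].$$
By Propositions 2.1 and 2.2, it suffices to prove the estimate for the system $\tilde{\mathcal R}$.

*Step 2. One move.* We grow a finite connected set $\mathcal E$ of sites reached from $B(0,N)$, starting with $\mathcal E=B(0,N)$. At all times, $\mathcal R^0(w)$ will have been inspected only for sites $w\in\mathcal E$.

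A *move* is specified by a starting point $v\in\mathcal E$, a facet $F$ of $B(0,n)$, and a label $k\le J$. We require that neither $\mathcal R^k$ nor $\mathcal Q^k$ has been inspected in $B(v,2n)$. The move has two parts.

(a) Inspect $\mathcal Q^k$ on $\mathcal E\cap B(v,N)$. If all these sets are empty, the move fails. Otherwise, pick such a site $z$ with $\mathcal Q^k(z)\ne\varnothing$, and add $B(z,m)$ to $\mathcal E$.

(b) Let $D=B(z,n)$, and let $\mathcal E_0$ be the current set $\mathcal E$. Add to $\mathcal E$ the sets $\mathcal R^k(w)$ for $w\in\mathcal E_0\cap D$. Then keep adding $\mathcal R^0(w)$ for $w\in(\mathcal E\setminus\mathcal E_0)\cap D$ until nothing changes. The move succeeds if $\mathcal E$ now meets $z+F$. In that case we pick a point of the intersection as its *endpoint*.

These operations keep $\mathcal E$ connected. We claim that, given the past, the move fails with probability at most $\delta_1+\delta_1^\gamma$.

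Since $\mathcal E$ is connected and has at least $N$ sites, it has at least $N$ sites in $B(v,N)$. So (a) fails with probability at most $\delta_1$.

For (b), we may assume that $\mathcal E_0$ does not meet $z+F$. Let
$$U=\Big\{u\notin\mathcal E_0:\ u\xrightarrow{D\setminus\mathcal E_0}z+F\text{ for the system }\mathcal R^0\Big\}.$$
This set depends only on variables that have not been inspected. For $w\in\mathcal E_0\cap D$, let $\pi_w$ be the probability, given $U$, that an independent range at $w$ with parameter $p'$ meets $U$.

Give such independent ranges to the sites of $\mathcal E_0\cap D$, and use $\mathcal R^0$ on $D\setminus\mathcal E_0$. The resulting system on $D$ has law $\mathbb P_{p'}$. In this system, any chain realizing $B(z,m)\xrightarrow{D}z+F$ jumps into $U$ from its last site in $\mathcal E_0$. Proposition 2.3 therefore gives
$$\mathbb E\prod_{w\in\mathcal E_0\cap D}(1-\pi_w)\le\delta_1.$$
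Since $\pi_w\le g(p')$, we have $1-\pi_w\ge\exp(-\pi_w/(1-g(p')))$. It follows that $1-\varepsilon_1\pi_w\le(1-\pi_w)^\gamma$. By Jensen's inequality, the probability that (b) fails is at most
$$\mathbb E\prod_{w\in\mathcal E_0\cap D}(1-\varepsilon_1\pi_w)\le\delta_1^\gamma.$$
This proves the claim.

*Step 3. Steering.* For $i\in\mathbb Z^d$, let $\Gamma_i=B(4ni,2n)$. Suppose that $\mathcal E$ meets $\Gamma_i$, and let $j$ be a neighbour of $i$. To *test* the edge $(i,j)$, we perform $5d$ moves, stopping if one of them fails. The first starts in $\mathcal E\cap\Gamma_i$, and each later one starts at the previous endpoint. Every coordinate serves five times as the main coordinate. The signs $\sigma_b$ always point from the starting point of the move towards $4nj$.

For the current position $v$, let $X_b=(|v_b-4nj_b|-n)_+$. Initially $X_b\le5n$. A successful move replaces $X_b$ by at most $X_b+N$. If $b$ is the main coordinate, it replaces $X_b$ by at most $(X_b-n)_++N$. Thus, after $l$ moves of which $l'$ had main coordinate $b$,
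$$X_b\le(5-l')n+lN.$$
As $5dN=n$, the last endpoint of a successful test lies in $\Gamma_j$. Moreover, all starting points lie in $B(4nj,7n)$, so the test inspects only sites of $B(4nj,9n)$.

We label a move by three data: the class of $j$ modulo $5\mathbb Z^d$, the vector $j-i$, and the rank of the move in the test. There are $J$ labels. If no edge is tested twice, then two moves with the same label take place in disjoint boxes $B(4nj,9n)$. The requirement of Step 2 is thus met. Given the past, each test succeeds with probability at least (3.1).

*Step 4. Conclusion.* Let $j^*$ be such that $y\in\Gamma_{j^*}$, and let $\Lambda=B(0,\|j^*\|)$. Declare $0\in\Lambda$ occupied. As long as there is an untested edge of $\Lambda$ from an occupied site $i$ to an unoccupied site $j$, test it, and declare $j$ occupied if the test succeeds.

By sequential coupling, the final occupied set stochastically dominates the cluster of $0$ in bond percolation on $\Lambda$ with parameter (3.1). By (P1), the site $j^*$ is occupied with probability at least $1-\delta$. In that case $\mathcal E$ meets $\Gamma_{j^*}\subseteq B(y,4n)$. All inspected sites lie in $B(0,\|y\|+11n)$, so we may take $R=11n$. $\square$

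## 4. Renormalization and the backbone

Proposition 3.1 connects some site of one box to some site of another. To concatenate such connections, we need boxes inside which every site can reach every other.

Fix a closed path of length $4d$ that starts at $0$ and visits all its neighbours. We call a site $x$ *healthy* if $\eta(x)\ge1$ and the first frog at $x$ lives for at least $4d$ steps and begins by following the translate of this path. Sites are healthy independently, with positive probability. The range of a healthy site contains its neighbours.

**Proposition 4.1.** *The frogs at a site can be coupled with a version conditioned on the site being healthy, in such a way that the conditioned range contains the original one.*

*Proof.* If $\eta(x)\ge1$, insert the closed path at the beginning of the trajectory of the first frog, and add $4d$ to its lifetime. By the Markov property and the lack of memory of the lifetime, the result has the conditioned law. If $\eta(x)=0$, the original range is empty, and we take an independent sample from the conditioned law. $\square$

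We refer to this operation as *healing* the site.

Let $\beta\ge1$ and $\delta>0$, and let $R$ be given by Proposition 3.1. The boxes $B(x,R)$, $x\in(2R+1)\mathbb Z^d$, partition $\mathbb Z^d$. Such a box is a *hub* if all its sites are healthy. Let $\theta>0$ be the probability of this event, and set
$$L=\lceil(\beta/\theta)^{1/d}\rceil,\qquad \ell=(2R+1)L.$$
Note that $\beta\le\theta L^d\le2^d\beta$.

We group the boxes into cubes $\mathbf B_i=\ell i+\mathbf B_0$, $i\in\mathbb Z^d$, each made of $L^d$ boxes. Let $\mathbf B_i'$ be the union of the $\mathbf B_j$ with $\|j-i\|\le4$. We write $i(x)$ for the index of the cube containing $x$. Given $M$, we call $i$ *good* if:

1. $\mathbf B_i$ contains a hub;
2. $H\xrightarrow{\mathbf B_i'}H'$ for any two hubs $H,H'$ in $\bigcup_{\|j-i\|\le1}\mathbf B_j$;
3. all frogs initially in $\mathbf B_i'$ have lifetime at most $M$.

An edge of the renormalized lattice is *open* if both its endpoints are good.

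**Proposition 4.2.** *For every $s<1$, one can choose $\beta,\delta,M$ so that the open edges stochastically dominate Bernoulli bond percolation with parameter $s$.*

*Proof.* Whether $i$ is good depends only on the frogs in $\mathbf B_i'$. The range of dependence on the renormalized lattice is thus bounded, whatever the parameters. By [16], it suffices to make the probability that $i$ is good arbitrarily close to $1$.

Condition (1) fails with probability at most $e^{-\beta}$.

Consider two distinct boxes $B(x,R)$ and $B(y,R)$ of the partition, in the region appearing in (2). Then $B(x,\|y-x\|+R)\subseteq\mathbf B_i'$. By Proposition 4.1, conditioning both boxes to be hubs only enlarges the ranges. By Proposition 3.1, the probability that both are hubs and that the first is not connected to the second is at most $\theta^2\delta$. So (2) fails with probability at most
$$(3^dL^d)^2\theta^2\delta\le(6^d\beta)^2\delta.$$

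We first take $\beta$ large, and then $\delta$ small. This fixes $R$ and $\ell$. Finally, we take $M$ so large that (3) fails with small probability. $\square$

We now fix $s$ such that (P2) and (P3) hold, and such that (P1) holds with $\delta=1/2$. We fix the parameters of the construction accordingly. Let $\mathfrak C$ be the infinite cluster of the dominated Bernoulli percolation.

By (P2), every infinite connected set meets $\mathfrak C$. Hence the good sites have a unique infinite component $\mathcal C_\infty$, and it contains $\mathfrak C$. For the same reason,
$$\mathbb P\big[i\notin\mathcal C_\infty\text{ and }i\text{ lies on a path of good sites of diameter}\ge r\big]\le Ce^{-cr}.\tag{4.1}$$

For a good $i$, let $o_i$ be the centre of the lexicographically first hub in $\mathbf B_i$. Any site of a hub reaches any other by a chain inside the hub. Conditions (2) and (3) therefore give, for good neighbours $i$ and $j$,
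$$o_i\xrightarrow{\mathbf B_i'}o_j\qquad\text{and}\qquad T(o_i,o_j)\le M|\mathbf B_0'|.\tag{4.2}$$
The *backbone* is the set $\mathbf H=\{o_i:i\in\mathcal C_\infty\}$. By (4.2), each of its sites can be reached from every other.

## 5. Time constant for the approximate travel time

For $i\in\mathbb Z^d$, let $\hat\imath$ be the site of $\mathcal C_\infty$ closest to $i$, with ties broken by a translation-invariant rule. For $x\in\mathbf B_i$, set $\hat x=o_{\hat\imath}$. The *approximate travel time* is
$$\hat T(x,y)=T(\hat x,\hat y).$$
It is finite, satisfies the triangle inequality, and is stationary under $\ell\mathbb Z^d$. It coincides with $T$ on the backbone.

**Proposition 5.1.** *For all $x,y\in\mathbb Z^d$ and every integer $r\ge1$, with probability at least $1-Ce^{-cr}$,*
$$\|\hat x-x\|\le Cr\qquad\text{and}\qquad\hat T(x,y)\le C\|x-y\|+Cr^d.\tag{5.1}$$

*Proof.* Let $i=i(x)$, $j=i(y)$ and $k=i+(\|i-j\|+4r)e_1$. By (P2), we may assume that $\mathfrak C$ meets every nearest-neighbour path of diameter $r$ starting within distance $r$ of $i$, $j$ or $k$.

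Then $\|\hat\imath-i\|\le r$, which gives the first bound. Follow an infinite self-avoiding path of good sites from $\hat\imath$. It reaches a site $i'\in\mathfrak C\cap B(i,2r)$ within $(2r+1)^d$ steps. Define $j'$ in the same way, and pick $k'\in\mathfrak C\cap B(k,r)$.

The distances from $k'$ to $i'$ and to $j'$ lie between $r$ and $2\|i-j\|+7r$. We apply (P3), with a union bound over the possible positions of $i',j',k'$. Outside an event of probability $Ce^{-cr}$, the site $k'$ is joined to both $i'$ and $j'$ by good paths of length at most $C(\|i-j\|+r)$. The second bound now follows from (4.2). $\square$

**Proposition 5.2.** *There is a positively homogeneous and subadditive function $\mu$ on $\mathbb R^d$, with $\|x\|_1\le\mu(x)\le C\|x\|$, such that almost surely*
$$\lim_{\|x\|\to\infty}\frac{\hat T(0,x)}{\mu(x)}=1.$$

*Proof.* Let $w\in\ell\mathbb Z^d\setminus\{0\}$. The process $(\hat T(aw,bw))_{0\le a<b}$ is stationary, ergodic and subadditive. It is integrable by Proposition 5.1. By Kingman's theorem [14], $\hat T(0,kw)/k$ converges almost surely and in $L^1$ to a constant $\mu(w)$.

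The function $\mu$ is subadditive, and homogeneous under multiplication by positive integers. The two bounds on $\mu$ follow from Proposition 5.1 and from $T(u,v)\ge\|u-v\|_1$. Hence $\mu$ is Lipschitz, and it extends to $\mathbb R^d$ by homogeneity and continuity.

By Proposition 5.1 and the Borel–Cantelli lemma, almost surely for all large integers $t$,
$$\hat T(x,y)\le C\|x-y\|+C(\log t)^{3d}\qquad\text{for all }x,y\in B(0,t^2).\tag{5.2}$$

By compactness, it suffices to prove the convergence along sequences with $\|x_k\|\to\infty$ and $x_k/\|x_k\|\to v$. Given $\varepsilon>0$, choose $w\in\ell\mathbb Z^d\setminus\{0\}$ with $\big\|w/\|w\|-v\big\|\le\varepsilon$. Let $w_k=\lfloor\|x_k\|/\|w\|\rfloor w$. For large $k$, we have $\|x_k-w_k\|\le2\varepsilon\|x_k\|$. By (5.2) and the Lipschitz property of $\mu$,
$$|\hat T(0,x_k)-\hat T(0,w_k)|+|\mu(x_k)-\mu(w_k)|\le C\varepsilon\|x_k\|.$$
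Since $\hat T(0,w_k)/\mu(w_k)\to1$ and $\varepsilon$ is arbitrary, the result follows. $\square$

## 6. Entering and leaving the backbone

In this section, we show that a long chain is very likely to communicate with the backbone in both directions.

**Proposition 6.1.** *Let $x\in\mathbb Z^d$, $r\ge1$ and $B=B(x,r)$. Each of the following events has probability at most $Ce^{-c\sqrt r}$:*

1. *$x\to\mathbb Z^d\setminus B$ holds, but $x\xrightarrow{B}\mathbf H\cap B$ does not;*
2. *$\mathbb Z^d\setminus B\to x$ holds, but $\mathbf H\cap B\xrightarrow{B}x$ does not.*

We will make about $\sqrt r$ attempts, in disjoint annuli. Consider an annulus
$$\mathcal A=\{z:a<\|z-x\|<a+s\},$$
where $a$ and $s$ are now positive integers. Let $b$ be a site with $\|b-x\|=a$, and fix a neighbour $b'$ of $b$ with $\|b'-x\|=a+1$. We say that $b$ is *anchored* if there is a path of good sites with the following properties:

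- its diameter is at least $s/(4\ell)$;
- $\mathbf B_j'\subseteq\mathcal A$ for each of its sites $j$;
- for one of its sites $i$, both $b'\xrightarrow{\mathcal A}o_i$ and $o_i\xrightarrow{\mathcal A}b$ hold.

This event depends only on the frogs initially in $\mathcal A$.

**Lemma 6.2.** *There exists $c_0>0$ such that, for all sufficiently large $s$ and all $x,a,b$ as above, $b$ is anchored with probability at least $c_0$.*

*Proof.* We treat the case $b'=b+e_1$, the other directions being identical. The annulus then contains every site $z$ with $z_1>b_1$ and $\|z-b\|<s$. Let
$$i^0=i(b)+5e_1,\qquad k=\lfloor s/(2\ell)\rfloor,\qquad\Lambda=i^0+\{0,\dots,k\}^d.$$
For large $s$, we have $\mathbf B_j'\subseteq\mathcal A$ for every $j\in\Lambda$.

By (P1) and Proposition 4.2, with probability at least $1/2$, a path of good sites in $\Lambda$ joins $i^0$ to $i=i^0+ke_1$. Suppose that this happens, and let $o=o_{i^0}$. By (4.2), we have $o\xrightarrow{\mathcal A}o_i$ and $o_i\xrightarrow{\mathcal A}o$.

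Now heal all the sites of
$$W=\{z:z_1>b_1,\ \|z-b\|\le6\ell\}\subseteq\mathcal A.$$
Ranges only grow, so these two connections persist. The set $W$ is connected and contains $b'$ and $o$. After healing, we thus also have $b'\xrightarrow{W}o$ and $o\xrightarrow{W}b$.

If $j_1\ge i^0_1+6$, then $\mathbf B_j'$ does not meet $W$. The part of the path after its last visit to $\{j_1\le i^0_1+5\}$ therefore remains good, and $o_i$ is unchanged. This part has diameter at least $k-6\ge s/(4\ell)$. So $b$ is anchored in the healed configuration.

We have shown that $\mathbb P[b\text{ is anchored}\mid\text{all sites of }W\text{ are healthy}]\ge1/2$. The size of $W$ depends only on $d$ and $\ell$, and the lemma follows. $\square$

*Proof of Proposition 6.1.* We may assume that $r$ is large. Let $s=\lfloor\sqrt r\rfloor$, and for $1\le k\le s$ set
$$D_k=\{z:\|z-x\|<ks\},\qquad\Sigma_k=\{z:\|z-x\|=ks\}.$$
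Let $\mathcal F_k$ be generated by the frogs initially in $D_k$. For $k<s$, the anchoring of a site of $\Sigma_k$ refers to the annulus strictly between $\Sigma_k$ and $\Sigma_{k+1}$.

By (4.1), outside an event of probability $Cr^de^{-cs}$, every point $o_i$ that witnesses an anchoring belongs to $\mathbf H$. We discard this event.

*Part (1).* For $k<s$, let $E_k$ be the event that $x\xrightarrow{D_k}\Sigma_k$, and that the lexicographically first site of $\Sigma_k$ reached in this way is not both healthy and anchored. This site is $\mathcal F_k$-measurable. Its health and its anchoring depend on disjoint sets of frogs outside $D_k$. By Lemma 6.2,
$$\mathbb P[E_k\mid\mathcal F_k]\le1-c.$$
Since $E_k\in\mathcal F_{k+1}$, we get $\mathbb P[\bigcap_{k<s}E_k]\le(1-c)^{s-1}$.

If $x\to\mathbb Z^d\setminus B$, then $x\xrightarrow{D_k}\Sigma_k$ for every $k$, because frogs make nearest-neighbour steps. If in addition some $E_k$ fails, then $x$ reaches a healthy anchored site $b\in\Sigma_k$. From there it reaches $b'$ and then a point $o_i$, using only frogs of $B$. This proves part (1).

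*Part (2).* The set $U_k=\{z\in D_k:z\xrightarrow{D_k}x\}$ is $\mathcal F_k$-measurable. If $\mathbb Z^d\setminus B\to x$, then for every $k<s$ the trajectory of some frog starting outside $D_k$ visits $U_k$. To see this, consider the last site of the chain outside $D_k$.

For a given site $b$, the expected number of frogs with lifetime at least $n$ whose walk is at $b$ at step $n$ is $\mathbb E[\eta(0)]p^n$. Hence the probability that some frog starting outside $D_{k+1}$ visits $D_k$ is at most $C|\Sigma_k|p^s$. We discard these events for all $k<s$.

For $k<s$, define two events of $\mathcal F_{k+1}$:

- $G_k$: some frog starting in $D_{k+1}\setminus D_k$ visits $U_k$;
- $G_k'$: some anchored site $b\in\Sigma_k$ satisfies $\mathcal R(b)\cap U_k\neq\varnothing$.

Outside the discarded events, $\mathbb Z^d\setminus B\to x$ implies every $G_k$, and any $G_k'$ implies $\mathbf H\cap B\xrightarrow{B}x$. It therefore suffices to show that
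$$\mathbb P[G_k\setminus G_k'\mid\mathcal F_k]\le1-c.\tag{6.1}$$

Given $\mathcal F_k$, let $h(b)$ be the probability that a single frog started at $b$ visits $U_k$. Let $\lambda=\sum_{b\in\Sigma_k}h(b)$. A frog coming from outside $D_k$ must pass through $\Sigma_k$ to reach $U_k$. The Markov property and the count above give
$$\mathbb P[G_k\mid\mathcal F_k]\le\frac{\mathbb E[\eta(0)]}{1-p}\,\lambda.\tag{6.2}$$

For $G_k'$, we first reveal the frogs of $\Sigma_k$, and pick a site whose range meets $U_k$, if there is one. Its anchoring is independent of everything revealed so far. Thus
$$\mathbb P[G_k'\mid\mathcal F_k]\ge c_0\big(1-e^{-\mathbb P[\eta(0)\ge1]\lambda}\big).\tag{6.3}$$

If $\lambda\le(1-p)/(2\mathbb E[\eta(0)])$, then (6.1) follows from (6.2). Otherwise it follows from (6.3). $\square$

## 7. Shape theorems for the true travel time

*Proof of Theorem 1.3.* If $0\to\mathbf H$, then $\mathbf C$ is infinite. The theorem thus follows from part (1) of Proposition 6.1. $\square$

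*Proof of Theorem 1.1.* We prove the convergence with the function $\mu$ of Proposition 5.2. Its symmetry is checked at the end of the section. It suffices to show that, almost surely on survival,
$$|T(0,y)-\hat T(0,y)|=o(\|y\|)\qquad\text{as }\|y\|\to\infty,\ y\in\mathbf C.\tag{7.1}$$

Letting $r\to\infty$ in part (1) of Proposition 6.1, we see that $0\to\mathbf H$ almost surely on survival. In particular, $T(0,\hat0)$ is finite.

Write $t=\|y\|$ and $r=\lceil(\log t)^3\rceil$. By the Borel–Cantelli lemma, almost surely for all large $t$, the bound (5.2) holds, and for every $x\in B(0,t^2)$:

- all frogs at $x$ have lifetime at most $r$;
- neither event of Proposition 6.1 occurs for $B(x,r)$.

The first property has the following consequence for $x\in B(0,2t)$:
$$u\xrightarrow{B(x,r)}v\quad\Longrightarrow\quad T(u,v)\le r(2r+1)^d.\tag{7.2}$$

*Upper bound.* The site $y\in\mathbf C$ is reached from $0\notin B(y,r)$. By part (2) of Proposition 6.1 and (7.2), there is $v\in\mathbf H\cap B(y,r)$ with $T(v,y)\le Cr^{d+1}$. By (5.2), we have $T(\hat y,v)=\hat T(y,v)\le Cr^d$. Hence
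$$T(0,y)\le T(0,\hat0)+\hat T(0,y)+Cr^{d+1}.\tag{7.3}$$

*Lower bound.* Take a chain realizing $T(0,y)$. By (7.3) and (5.2), $T(0,y)\le Ct$, so the chain stays in $B(0,t^2)$. Its jumps therefore have length at most $r$.

Let $z$ be its first site outside $B(0,r)$, and $z'$ its last site outside $B(y,r)$. Then $\|z\|\le2r$ and $\|z'-y\|\le2r$. The site $z$ comes before $z'$, so $T(z,z')\le T(0,y)$.

The site $z$ is reached from $0\notin B(z,r)$, and $z'$ reaches $y\notin B(z',r)$. By the two parts of Proposition 6.1 and (7.2), there exist $u\in\mathbf H\cap B(z,r)$ and $v\in\mathbf H\cap B(z',r)$ such that
$$T(u,z)+T(z',v)\le Cr^{d+1}.$$
Using (5.2) for the first and last terms below, we get
$$\hat T(0,y)\le T(\hat0,u)+T(u,z)+T(z,z')+T(z',v)+T(v,\hat y)\le T(0,y)+Cr^{d+1}.$$
Together with (7.3), this proves (7.1). $\square$

*Proof of Theorem 1.2.* Part (1) follows directly from the convergence just proved, since $T(0,y)$ is finite for each $y\in\mathbf C$.

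Let $\mathbf C^*$ be the set of sites that can be reached from infinitely many sites. It is stationary and ergodic under $\mathbb Z^d$, with density $\rho$. By part (2) of Proposition 6.1, it is almost surely the set of sites that can be reached from $\mathbf H$. In particular it is non-empty, so $\rho>0$.

The events $\{0\in\mathcal R(x)\}$, $x\ne0$, are independent. Their probabilities are smaller than $1$, and sum to at most $\mathbb E[\eta(0)]/(1-p)$. With positive probability none of them occurs, so $\rho<1$.

On survival, $\mathbf C$ contains $\mathbf H$, and hence $\mathbf C^*$. Conversely, the proof of (7.3) shows that all but finitely many sites of $\mathbf C$ are reached from $\mathbf H$. Thus $\mathbf C\setminus\mathbf C^*$ is finite. By the multi-dimensional ergodic theorem, almost surely on survival,
$$t^{-d}\sum_{y\in\mathbf C}f(y/t)\to\rho\int_{\mathbb R^d}f$$
for every continuous $f$ with compact support. The boundary of $K$ has Lebesgue measure zero, so part (2) follows from this and part (1).

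By part (2), every open ball centred in $K$ meets $t^{-1}A_t$ for all large $t$. The compactness of $K$ and the second inclusion of part (1) then give part (3).

Finally, the deterministic set $K$ is the limit of $t^{-1}A_t$ on the event of survival, which has positive probability. The law of the model is invariant under $x\mapsto-x$. Hence $K=-K$, and $\mu$ is a norm. $\square$
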